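# Bounce, instability and singularities in Einstein-Cartan theory with quantum fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Einstein-Cartan gravity with Dirac fermions in the two-loop (Hartree-Fock) approximation, in which Lucat and Prokopec found a bounce for an isotropic thermal gas of light fermions. We treat the kinetic limit of this theory without assuming symmetry or equilibrium. There may be any number of flavors, either unpolarized with arbitrary masses or massless with arbitrary chiral populations. Our main result is that torsion cannot stably violate the null energy condition. For unpolarized fermions, every event at which the condition fails supports modes whose growth rate is proportional to their wave number. For chiral fermions such modes exist on an open set, provided the gas is dilute somewhere. A Penrose-type singularity theorem follows. We also show that a flat unpolarized universe bounces if and only if some flavor has a net charge, so that the bounce of the neutral thermal gas is absent. On the exact massless bounce we prove exponential growth of perturbations, with gravity included.

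## I. Introduction

In Einstein-Cartan theory torsion is fixed algebraically by the spin of matter [1]. Eliminating it leaves general relativity with a four-fermion interaction, whose energy can be negative and grows as $a^{-6}$ in a contracting universe. It has therefore long been proposed that torsion replaces singularities by bounces.

Most work on this proposal uses a spin fluid [2,3], or classical spinors and condensates [4–6]. For classical spinors, Farnsworth, Lehners and Qiu found indications that the bounce is stable [5]. The microscopic treatments are closer to our subject. Diakonov, Tumanov and Vladimirov averaged the interaction over a free Fermi gas and found that the result differs from that of a spin fluid [7]. Lucat and Prokopec derived the self-consistent two-loop equations and obtained a bounce from a thermal state [8]. They noted that the relativistic bounce occurs at the unitarity cutoff and argued that a nonrelativistic one can occur below it. They left open whether torsion prevents black hole singularities.

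Here we answer that question within the kinetic limit of the same theory. We prove that collapse behind a trapped surface is either geodesically incomplete or unstable at short wavelengths.

Links between stability and the null energy condition (NEC) are known from Buniy, Hsu and Murray [9] and from Dubovsky, Grégoire, Nicolis and Rattazzi [10]. Their arguments rest on positivity of the energy or free energy of fluctuations. They cover bosonic fields, fermions with a bilinear action, fluids and thermal equilibrium. Our matter is self-interacting and is described by arbitrary functions on phase space, and we construct growing modes. We use the covariant notion of stability of Ref. [11]. Homogeneous modes in highly boosted frames were used as a test of it in Ref. [12]. For isotropic states our instability is of Pomeranchuk type [13], and ill-posedness of a nonrelativistic Vlasov equation with contact forces appears in Ref. [14].

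Section II gives the equations and section III their homogeneous solutions. Section IV derives the linear response, and section V proves the main theorem. Section VI treats perturbations of the exact massless bounce. We discuss the approximations in section VII and conclude in section VIII. Two estimates are proved in the appendices.

## II. Effective theory and equations of motion

We use the signature $(+,-,-,-)$. For $N$ Dirac flavors with masses $m_f\ge0$, eliminating torsion gives the interaction [1,8]

$$
\mathcal L_{\rm int}=\alpha\Big(\sum_f\bar\psi_f\Gamma^\mu\psi_f\Big)^2,\qquad \Gamma^\mu=\gamma^\mu\gamma^5,\qquad \alpha=\frac{3\pi G_N\xi^2}{2}. \tag{1}
$$

The minimal theory has $\xi=1$. As in Ref. [8], we absorb the vacuum part of the coincident propagator into renormalized parameters and drop its finite remainder.

Consider a flavor-diagonal Gaussian state. Write the regular coincident two-point function of one flavor as

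$$
4\mathcal G=S+\gamma\cdot J+\gamma^5\gamma\cdot J_5-i\gamma^5P+\text{tensor part}.
$$

Wick's theorem gives a direct term $(\sum_fJ_{5f})^2$ and an exchange term $-\sum_f{\rm tr}\,\Gamma^\mu\mathcal G_f\Gamma_\mu\mathcal G_f$. The map $X\mapsto\Gamma^\mu X\Gamma_\mu$ multiplies the five parts of $\mathcal G$ by $-4,-2,2,4,0$. Hence

$$
\langle\mathcal L_{\rm int}\rangle=\alpha\Big(\sum_fJ_{5f}\Big)^2+\alpha\sum_f\Big(\tfrac12J_f^2+\tfrac12J_{5f}^2+S_f^2+P_f^2\Big). \tag{2}
$$

This is the standard Fierz rearrangement, which also underlies the averages in Ref. [7].

We consider two classes of states. In both, Eq. (2) takes the form $\frac12B_{ij}J_i\cdot J_j+\alpha\sum_iS_i^2$ with $B$ positive definite.

* **Class U (unpolarized, arbitrary masses).** Here $J_{5f}=P_f=0$, the index $i$ labels flavors, and $B_{ij}=\alpha\delta_{ij}$.
* **Class C (chiral, massless).** Here $S=P=0$, the index $i$ labels the $2N$ Weyl fields with chiralities $q_i=\pm1$, and $B_{ij}=2\alpha(\delta_{ij}+q_iq_j)$.

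Each species then obeys a Dirac equation with vector potential and effective mass

$$
A_i^\mu=-\sum_jB_{ij}J_j^\mu,\qquad M_i=m_i-2\alpha S_i. \tag{3}
$$

At leading order in gradients, such an equation reduces to the relativistic Vlasov equation [15]. The occupation numbers $f_{i\sigma}(x,p)$ of particles ($\sigma=1$) and antiparticles ($\sigma=-1$) are constant along the trajectories

$$
\frac{dx^\mu}{d\tau}=p^\mu,\qquad \frac{Dp^\mu}{d\tau}=\sigma(\nabla^\mu A_i^\nu-\nabla^\nu A_i^\mu)p_\nu+M_i\nabla^\mu M_i, \tag{4}
$$

with $p^2=M_i^2$. At this order spins only precess and massless fermions keep their chirality, so both classes are preserved. We assume that $0\le f\le1$, and that $f$ is smooth and decays rapidly in $p$, locally uniformly in $x$.

Define the Lorentz-invariant measure

$$
\int d\mu_i=d\sum_\sigma\int\frac{d^3p}{(2\pi)^3E}\,f_{i\sigma},\qquad \mu_i=\int d\mu_i\,1,
$$

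where $d=2$ in class U and $d=1$ in class C. Then $J_i^\mu=\int d\mu_i\,\sigma p^\mu$ and $S_i=M_i\mu_i$.

The stress tensor is the Dirac kinetic term plus $g^{\mu\nu}\langle\mathcal L_{\rm int}\rangle$ [8]. Since the canonical momentum is $p+\sigma A_i$, it equals

$$
T^{\mu\nu}=\sum_i\int d\mu_i\,p^\mu p^\nu-B_{ij}J_i^\mu J_j^\nu+g^{\mu\nu}\Big(\tfrac12B_{ij}J_i\cdot J_j+\alpha\sum_iS_i^2\Big). \tag{5}
$$

Equations (3)–(5) and Einstein's equations form the system we study. Gravitational focusing along a causal vector $u$ is governed by

$$
\begin{aligned}
\mathcal R(u)&\equiv\big(T_{\mu\nu}-\tfrac12g_{\mu\nu}T^\lambda{}_\lambda\big)u^\mu u^\nu\\
&=\sum_i\int d\mu_i(u\cdot p)^2-B_{ij}(u\cdot J_i)(u\cdot J_j)-u^2\sum_i\big(\tfrac12M_i^2\mu_i+\alpha S_i^2\big).
\end{aligned}\tag{6}
$$

The NEC is $\mathcal R\ge0$ for null $u$. The strong energy condition is $\mathcal R\ge0$ for all causal $u$.

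## III. Self-consistent homogeneous solutions

Consider a contracting, spatially flat Friedmann universe in class U. Each $f_{i\sigma}$ is a fixed function of $a|\vec p\,|$, and the charge densities $n_i=J_i^0$ scale as $a^{-3}$. The energy density and pressure satisfy

$$
\rho=\sum_i\Big[\int d\mu_iE^2+\alpha S_i^2-\frac\alpha2n_i^2\Big],\qquad 
\rho+\mathcal P=\sum_i\Big[\int d\mu_i\Big(E^2+\frac{\vec p^{\,2}}3\Big)-\alpha n_i^2\Big]. \tag{7}
$$

Since $S_i$ is an odd, nondecreasing function of $M_i$, Eq. (3) has a unique solution. It obeys $0\le M_i\le m_i$ and $0\le S_i\le m_i/2\alpha$.

If all $n_i$ vanish, then $\rho\ge{\rm const}/a^4>0$, and $a$ reaches zero in finite time. If some $n_i\neq0$, the positive terms in $\rho$ are $O(a^{-4})$, so $\rho\to-\infty$ as $a\to0$. At any zero of $\rho$,

$$
\rho+\mathcal P=\sum_i\Big[\int d\mu_i\Big(\frac{\vec p^{\,2}}3-E^2\Big)-2\alpha S_i^2\Big]<0 .
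$$

Because $a\,d\rho/da=-3(\rho+\mathcal P)$, the zero is simple and unique. It is reached in finite time, with $\dot H>0$. Thus, *for all masses and isotropic distributions, the universe bounces if and only if some flavor has a net charge.*

The thermal state of Ref. [8] is neutral, so this conclusion differs from theirs. Their $T^6$ term is proportional to $\sum_h(\int f_{3h})^2$, where $\int f_{3h}$ is the axial density carried by helicity $h$. It arises when the exchange term is restricted to equal helicities. A contact interaction depends only on $\mathcal G$, and so only on $J_5^0\propto\sum_h\int f_{3h}$, which vanishes in that state. Appendix A shows that the nonadiabatic terms kept in Ref. [8] do not restore their bounce.

For massless charged fermions, $a^4\rho=E_0(1-a_b^2/a^2)$ with constants $E_0$ and $a_b$. In conformal time the solution is

$$
a^2(\eta)=a_b^2+\frac{8\pi G_NE_0}{3}\,\eta^2. \tag{8}
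$$

Bounces therefore exist, and the remaining question is their stability.

## IV. Linear response

Fix an event in an arbitrary solution. Short-wavelength perturbations obey the equations with coefficients frozen at that event. Metric perturbations are of order $G_N\delta T/k^2$ and do not enter this principal part.

Following Ref. [11], we call the event **unstable** if the frozen equations have a nonzero solution proportional to $e^{-ik\cdot x}$ with ${\rm Im}\,k$ future timelike. The observer moving along ${\rm Im}\,k$ then sees a real wave vector and exponential growth. For such $k$ we have $k^2\ne0$ and $k\cdot p\neq0$.

Perturbing a straight trajectory in Eq. (4) gives

$$
\delta p^\mu=-\sigma\,\delta A^\mu+\frac{k^\mu\phi}{k\cdot p},\qquad \delta x^\mu=\frac{i\,\delta p^\mu}{k\cdot p},\qquad \phi=\sigma\,p\cdot\delta A+M\delta M .
$$

The density of trajectories changes by the fraction $-\partial\cdot\delta x=-k\cdot\delta p/k\cdot p$. For each species, therefore,

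$$
\delta J^\mu=\int d\mu\,\sigma\Big(\delta p^\mu-p^\mu\frac{k\cdot\delta p}{k\cdot p}\Big),\qquad 
\delta S=\int d\mu\Big(\delta M-M\frac{k\cdot\delta p}{k\cdot p}\Big). \tag{9}
$$

Together with Eq. (3), this is a finite linear system for $(\delta A_i,\delta M_i)$. Its determinant is holomorphic and homogeneous of degree zero in $k$. One growing mode thus yields modes with arbitrarily large growth rates, so the instability is of Hadamard type.

The wave vector can always be chosen nonzero. Indeed, a nonempty zero set of the determinant has real dimension at least six, while the vectors with ${\rm Re}\,k\parallel{\rm Im}\,k$ form a set of dimension five.

Equation (9) gives $k\cdot\delta J_i=0$. Hence $k\cdot\delta A_i=0$ and $k\cdot\delta p=k^2\phi/k\cdot p$. Now contract $\delta J+B^{-1}\delta A=0$ with test vectors orthogonal to $k$, and $\delta S+\delta M/2\alpha=0$ with test scalars. A mode exists exactly when the quadratic form

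$$
\begin{aligned}
Q_k={}&\sum_i\int d\mu_i\Big[-\delta A_i\cdot\delta A_i+\delta M_i^2-\frac{k^2\phi_i^2}{(k\cdot p)^2}\Big]\\
&+(B^{-1})_{ij}\,\delta A_i\cdot\delta A_j+\sum_i\frac{\delta M_i^2}{2\alpha}
\end{aligned}\tag{10}
$$

is degenerate on the subspace $k\cdot\delta A_i=0$. In class C the variables $\delta M_i$ are absent.

## V. Stability and the energy conditions

Let $\kappa(x)$ be the largest eigenvalue of the matrix $\sqrt{\mu_i}\,B_{ij}\sqrt{\mu_j}$. This scalar is small in a dilute gas. In class U it equals $\alpha\max_i\mu_i$.

In a given frame, with $\vec v=\vec p/E$ and $v=|\vec v|$, we also define

$$
\chi_i=\int d\mu_i\,(1+v^{-2})\ge2\mu_i .
$$

This is finite because $f$ is bounded. Let $\kappa_\chi\ge2\kappa$ be the largest eigenvalue of $\sqrt{\chi_i}\,B_{ij}\sqrt{\chi_j}$.

**Theorem.**

*(a) The NEC holds wherever $\kappa\le1$. In class C the strong energy condition holds there too.*

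*(b) In class U, every event with $\kappa>1$ is unstable.*

*(c) In class C, a connected spacetime that contains an event with $\kappa\le1$ and an event with $\kappa>1$ contains a nonempty open set of unstable events.*

*(d) In either class, suppose that the distributions at an event are even in $\vec p$ in some frame. If $\kappa\le1<\kappa_\chi$, and in particular if $\frac12<\kappa\le1$, there are purely growing modes with real wave vector in that frame.*

### A. Proof of (a)

By the Cauchy-Schwarz inequality we can write $u\cdot J_i=\sqrt{\mu_i}\,y_i$ with $y_i^2\le\int d\mu_i(u\cdot p)^2$. For $\kappa\le1$ this gives

$$
B_{ij}(u\cdot J_i)(u\cdot J_j)\le\sum_iy_i^2\le\sum_i\int d\mu_i(u\cdot p)^2 .
$$

The last term of Eq. (6) vanishes for null $u$, and it vanishes for every $u$ in class C. ∎

### B. Proof of (b)

The flavors decouple in Eq. (10), so choose one with $\alpha\mu>1$. Take $k=iu$, where $u$ is the four-velocity of an observer. In that observer's frame $\delta A=(0,\vec e\,)$, and

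$$
Q_{iu}=\int d\mu\,\big[|X|^2-(w\cdot X)^2\big]-\frac{|\vec e\,|^2}{\alpha}+\frac{\delta M^2}{2\alpha}. \tag{11}
$$

Here $X=(\vec e,\delta M)$, and $w=(-\sigma\vec p,M)/E$ is a Euclidean unit vector in $\mathbb R^4$.

The coefficient of $\delta M^2$ is at least $1/2\alpha$. Minimizing over $\delta M$ leaves a real symmetric $3\times3$ matrix $\tilde Q$, which is singular exactly when $Q_{iu}$ is degenerate.

Label observers by their velocity $\vec\beta$ relative to a fixed frame, and identify their rest spaces by pure boosts. Then $\tilde Q(\vec\beta)$ is continuous on the open unit ball.

Let $\vec\beta$ tend to a unit vector $\hat n$. Every particle with $E>\vec p\cdot\hat n$ in the fixed frame acquires a velocity tending to $-\hat n$, so $w\to(\sigma\hat n,0)$. The remaining particles have measure zero, and $d\mu$ is invariant. By dominated convergence, $\tilde Q$ extends continuously to the closed ball, with

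$$
\tilde Q(\hat n)=\mu\,(1-\hat n\hat n^T)-\alpha^{-1}. \tag{12}
$$

This matrix has two positive eigenvalues and one negative eigenvalue, whose eigenvector is $\hat n$.

Suppose $\tilde Q$ were nonsingular throughout the ball. It would then have exactly one negative eigenvalue everywhere. Since the ball is simply connected, the corresponding unit eigenvector could be chosen continuously, and with a suitable overall sign it would equal $\hat n$ on the boundary. This would retract the ball onto its boundary, contradicting Brouwer's theorem. Hence $Q_{iu}$ is degenerate for some timelike $u$. ∎

### C. Proof of (c)

For $k=iu$, Eq. (9) reads

$$
\delta\vec J_i=-K_i\,\delta\vec A_i,\qquad K_i=\int d\mu_i\,(1-\vec v\,\vec v^{\,T}).
$$

With $K=\bigoplus_iK_i$, the mode equation is $\delta\vec A=BK\,\delta\vec A$. It has a nonzero solution if the largest eigenvalue $\lambda(x,u)$ of $K^{1/2}BK^{1/2}$ equals one.

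The velocities of a populated species cannot all lie in a plane, so $K_i<\mu_i$. Thus $K_i^{1/2}=\sqrt{\mu_i}\,C_i$ with $\|C_i\|<1$, where we set $C_i=0$ for an empty species. It follows that $\lambda<1$ for every $u$ when $\kappa\le1$.

As $\vec\beta\to\hat n$ we have $K_i\to\mu_i(1-\hat n\hat n^T)$. It follows that $\lambda>1$ for some $u$ when $\kappa>1$.

Consider the set of events where $\lambda<1$ for some $u$, and the set where $\lambda>1$ for some $u$. Both are open and nonempty, and together they cover spacetime. By connectedness they intersect. At each event of the intersection, continuity in $u$ gives an observer with $\lambda=1$. ∎

The proofs of (a) and (c) use only that $B$ is real and symmetric. For massless fermions they therefore also cover vector-vector, vector-axial and axial-axial torsion couplings of either sign [5,7].

### D. Proof of (d)

Take $k=(is,\hat n)$ with $s>0$. Restrict $Q_k$ to real $\delta M_i$ and to $\delta A_i=(e_i^0,i\vec e_i)$, where $e_i^0$ and $\vec e_i$ are real and $se_i^0=\hat n\cdot\vec e_i$. This real subspace spans the complex one.

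Under $\vec p\to-\vec p$ we have $\phi\to\phi^*$ and $k\cdot p\to-(k\cdot p)^*$. For even distributions the restricted form is therefore real. As $s\to\infty$ it tends to

$$
(B^{-1})_{ij}\,\vec e_i\cdot\vec e_j-\sum_i\mu_i|\vec e_i|^2+\sum_i\int d\mu_i(\vec v\cdot\vec e_i)^2+\sum_i\delta M_i^2\Big(\frac1{2\alpha}+\int d\mu_iv^2\Big).
$$

For $\kappa\le1$ the first two terms have a nonnegative sum. The third vanishes only if $\vec e_i=0$ for all populated species, and then the second vanishes too. The limiting form is thus positive definite.

Now insert $\delta M_i=0$ and $\delta A_i=c_i(1,is\hat n)/\sqrt{1+s^2}$. With $z=\vec v\cdot\hat n$,

$$
Q_k=c^TB^{-1}c-\sum_ic_i^2\int d\mu_i\Big[1-\frac{(1-isz)^2}{(z-is)^2}\Big].
$$

Averaging over $\hat n$ makes $z$ uniform on $[-v,v]$. The average of the bracket is

$$
(1+s^2)\Big[1+\frac{1+s^2}{v^2+s^2}-\frac{2s}v\arctan\frac vs\Big],
$$

which tends to $1+v^{-2}$ as $s\to0$. By dominated convergence, the average of $Q_k$ tends to $c^TB^{-1}c-\sum_i\chi_ic_i^2$. This is negative for some $c$, because $\kappa_\chi>1$.

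For some $\hat n$ and small $s$, the form therefore has a negative eigenvalue. Its lowest eigenvalue must cross zero at a finite $s>0$. ∎

### E. Singularity theorems

Penrose's theorem [16] states that a connected, globally hyperbolic spacetime with a noncompact Cauchy surface and a closed trapped surface is null geodesically incomplete if the NEC holds. Parts (a)–(c) allow us to replace the NEC by stability.

**Corollary 1.** *Consider a connected, globally hyperbolic solution with a noncompact Cauchy surface and a closed trapped surface. In class C, assume that $\kappa\le1$ somewhere. Then the solution is null geodesically incomplete or is unstable on a nonempty open set.*

The extra assumption in class C holds in the dilute exterior of a collapsing star.

A closed universe can bounce without violating the NEC, so it needs a separate argument. Consider a stable event in class U whose distributions are even in the frame $u$. Parts (b) and (d) imply $\alpha\chi_i\le1$. The triangle and Cauchy-Schwarz inequalities then give

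$$
\alpha(n_i^2+S_i^2)\le\alpha\Big(\int d\mu_i\sqrt{E^2+M_i^2}\Big)^2\le\int d\mu_iE^2\,\frac{v^2(2-v^2)}{1+v^2}.
$$

Substituting into Eq. (6), we obtain

$$
\mathcal R(u)\ge\sum_i\int d\mu_iE^2\,\frac{1-2v^2+3v^4}{2(1+v^2)}\ge0. \tag{13}
$$

In class C, $\mathcal R(u)\ge0$ follows from (a) and (c) for a stable solution that has $\kappa\le1$ somewhere. For the normals to homogeneous slices, Raychaudhuri's equation now gives $\dot\theta\le-\theta^2/3$, where $\theta$ is the expansion.

**Corollary 2.** *Consider a spatially homogeneous universe of any curvature and shear, with initial expansion $\theta_0<0$. Suppose it is in class U with distributions even in the normal frame, or in class C with $\kappa\le1$ initially. It cannot remain both regular and stable for a proper time longer than $3/|\theta_0|$.*

## VI. Perturbations in the massless regime

On the background (8) we can dispense with frozen coefficients and include gravity exactly. Let all $2N$ Weyl species have the same isotropic distributions, with $\mu_i=\mu_0/a^2$. In class C,

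$$
\kappa=2\alpha(2N+1)\mu_0/a^2 .
$$

If $n_0$ is the comoving charge per Dirac flavor, then $a_b^2=\alpha Nn_0^2/2E_0$. The Cauchy-Schwarz inequality gives $n_0^2\le2\mu_0E_0/N$, so $\kappa\ge2(2N+1)$ at the bounce.

The contracting solution therefore crosses the whole interval $\frac12<\kappa<\frac32$ before it bounces. On entering this interval, the ratio of torsion energy to kinetic energy has magnitude $a_b^2/a^2\le1/[4(2N+1)]\le1/12$.

Take an axial perturbation $\delta f_{i\sigma}=q_i\,\delta f_\sigma(\eta,p,z)e^{ikx^3}$. Here $p$ is the comoving momentum, $k>0$ the comoving wave number, and $z$ the cosine of the angle between them. Opposite chiralities cancel in Eq. (5), so $\delta T^{\mu\nu}=0$. All linearized Einstein equations then hold with $\delta g_{\mu\nu}=0$.

By conformal invariance, the linearized Vlasov equation is

$$
\delta f_\sigma'+ikz\,\delta f_\sigma+\sigma z\,\mathcal E\,\partial_pf_\sigma=0,
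$$

where a prime denotes $\partial_\eta$ and $\mathcal E$ is the electric field of $\delta A$ for a species with $q_i=1$. Define

$$
F=\sum_\sigma\sigma\int\frac{p^2dp}{4\pi^2}\,\delta f_\sigma,\qquad \langle F\rangle=\int_{-1}^1F\,dz .
$$

Equation (3) gives $\mu_0\mathcal E=ik\kappa\langle F\rangle+(\kappa\langle zF\rangle)'$. Integrating the Vlasov equation over $p$, we find the closed equation

$$
\big(F-\kappa z\langle zF\rangle\big)'+ikz\big(F-\kappa\langle F\rangle\big)=0. \tag{14}
$$

Conversely, each solution $F$ determines $\mathcal E$, and $\delta f_\sigma$ follows by integration from any initial data with the given $F$.

At fixed $\kappa$, Eq. (14) has the solution $F\propto e^{sk\eta}z/(s+iz)$, provided that

$$
2\kappa(1+s^2)\Big(1-s\arctan\frac1s\Big)=1. \tag{15}
$$

The left side tends to $2\kappa$ as $s\to0$ and to $2\kappa/3$ as $s\to\infty$. A positive root $s(\kappa)$ therefore exists for $\frac12<\kappa<\frac32$.

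Appendix B shows that this root is unique and controls the time-dependent problem. *Let $\frac12<\kappa<\frac32$ on $[\eta_1,\eta_2]$, and let $0<\epsilon<1$. There is a constant $c>0$ such that, for all sufficiently large $k$, Eq. (14) has a nonzero solution with*

$$
\|F(\eta_2)\|\ge c\,\exp\Big[(1-\epsilon)\,k\int_{\eta_1}^{\eta_2}s\,d\eta\Big]\,\|F(\eta_1)\|, \tag{16}
$$

where the norm is that of $L^2(-1,1)$. The growth exceeds every power of $k$. The linearized evolution is thus unbounded between Sobolev spaces, whatever finite loss of spatial derivatives is allowed.

## VII. Validity of the semiclassical treatment

We first ask whether heavy fermions can bounce below the cutoff $\alpha^{-1/2}\sim M_{\rm P}/\xi$. In class U, write the density of particles plus antiparticles of one flavor, in any frame, as $2p_F^3/3\pi^2$. Since $f\le1$ and $1/E\le1/|\vec p\,|$, a filled massless Fermi sphere gives an upper bound on $\mu$, namely $\mu\le p_F^2/\pi^2$. By part (a), violation of the NEC requires

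$$
p_F>\pi/\sqrt\alpha \tag{17}
$$

for some flavor, whatever its mass or temperature. This excludes the nonrelativistic flat bounce below the cutoff suggested in Ref. [8].

The results of sections III–VI are statements about the kinetic equations. Their physical range can be judged by orders of magnitude. For a typical momentum $T$, kinetic theory requires $H\ll k/a\ll T$, so the growth rate cannot be extrapolated beyond $k/a\sim T$. In the unstable interval of section VI, $\alpha NT^2\sim1$ and $H^2\sim G_NNT^4$. Hence

$$
H/T\sim\xi^{-1},\qquad G_NNH^2\sim\xi^{-4}.
$$

For $\xi\gg1$, such as the value $10^3$ used in Ref. [8], there is a wide range of admissible modes, and they grow by a number of e-folds of order $k/aH\gg1$. For $\xi\sim1$ this range closes. The curvature-squared terms induced by fermion loops are then comparable to the Einstein term, so the background itself is uncontrolled.

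We have not treated polarized massive fermions, flavor coherence, condensates of the Dirac sea, or collisions, which first appear at three loops. Nor do we determine the nonlinear outcome of the instability.

## VIII. Conclusion and discussion

In the kinetic limit of two-loop Einstein-Cartan theory, one scalar $\kappa$ controls both the energy conditions and stability. The NEC can fail only where $\kappa>1$. A gas that starts dilute cannot reach this regime without becoming unstable, and for distributions even in momentum the instability is already present once $\kappa$ exceeds $\frac12$.

Homogeneous bounces exist for charged matter of any mass, but they pass through this instability. Without any symmetry assumption, Corollary 1 shows that in the two classes considered torsion does not give a stable, geodesically complete black hole interior. Any resolution of the singularity must involve the nonlinear development of the instability or effects omitted from these equations.

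## Appendix A: The neutral thermal gas beyond the kinetic limit

Here we evolve the regular part of the propagator without a gradient expansion, as Ref. [8] does, and we keep all orders in the mass. Take one flavor, in a neutral thermal state with occupation numbers $n_k$ at $a=1$.

The matrices $\tau_1=\gamma^0$, $\tau_3=\gamma^0\vec\gamma\cdot\hat k$ and $\tau_2=i\tau_1\tau_3$ obey the Pauli algebra. The regular density matrix of $a^{3/2}\psi$ is $n_k\,\vec w_k\cdot\vec\tau$, with $|\vec w_k|=1$. Only $\tau_1$ survives the angular integration, so $S$ is the only mean field.

Set $d\nu=4n_kd^3k/(2\pi)^3$ and $y=a^3S=\int d\nu\,w_1$. The Hartree-Fock equations are

$$
\vec w_k'=2\,(aM,0,k)\times\vec w_k,\qquad M=m-2\alpha y/a^3, \tag{A1}
$$

and $a^4\rho=\int d\nu\,kw_3+amy-\alpha y^2/a^2$. Define

$$
E_0=\int d\nu\,k,\qquad I=\int\frac{d\nu}k,\qquad \Delta=\int d\nu\,k(1-w_3),
$$

$$
Y=\Delta-amy+\frac{\alpha y^2}{a^2}+a^2m^2I,\qquad D=1+\frac{4\alpha I}{a^2}.
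$$

Then $a^4\rho\ge E_0-Y$.

Since $w_1^2\le2(1-w_3)$, the Cauchy-Schwarz inequality gives $y^2\le2I\Delta$. Hence $am|y|\le\Delta/2+a^2m^2I$, and

$$
Y\ge\frac\Delta2+\frac{\alpha y^2}{a^2}\ge\frac{Dy^2}{4I}.
$$

Equation (A1) implies $\Delta'=aMy'$, so $Y$ changes only through its explicit dependence on $a$. During contraction,

$$
-a\frac{dY}{da}=amy+\frac{2\alpha y^2}{a^2}-2a^2m^2I\le2am\sqrt{\frac{IY}D}+\frac{2(D-1)}D\,Y .
$$

Using $-a\,dD/da=2(D-1)$ and $D\ge1$, we obtain $-d\sqrt{Y/D}/da\le m\sqrt I$.

Initially $\vec w=(M,0,k)/\sqrt{k^2+M^2}$ with $0\le M\le m$. This gives $\Delta\le m^2I/2$ and $-my+\alpha y^2\le0$, so $Y\le\frac32m^2I$ at $a=1$. Integrating, we find $Y/D\le(1+\sqrt{3/2})^2m^2I\le5m^2I$. For every mass and initial temperature, therefore,

$$
a^4\rho\ge E_0-5m^2I\Big(1+\frac{4\alpha I}{a^2}\Big). \tag{A2}
$$

For $m\ll T_0$ we have $E_0\simeq7\pi^2T_0^4/60$ and $I\simeq T_0^2/6$. With $T=T_0/a$, a bounce then requires $\alpha T^2\gtrsim2(T_0/m)^2$. For the ratio $m/T_0=10^{-2}$ of Ref. [8] this is $2\times10^4$, far above the cutoff. The energy density of that reference vanishes at $\alpha T^2\simeq35$, where Eq. (A2) shows that $\rho$ still exceeds $99\%$ of its free radiation value.

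## Appendix B: Growth on the time-dependent background

We prove Eq. (16) by the Lyapunov operator method [17]. For $\kappa<\frac32$ the change of variable $Z=F-\kappa z\langle zF\rangle$ is bounded and invertible on $L^2(-1,1)$. It turns Eq. (14) into

$$
Z'=kLZ,\qquad L=-iz\mathcal H,\qquad \mathcal HZ=Z-\kappa\langle Z\rangle+\frac{\kappa\,z\langle zZ\rangle}{1-2\kappa/3}.
$$

The operator $L$ is a finite-rank perturbation of the bounded skew-adjoint operator $-iz$. Its spectrum in the open right half-plane therefore consists of isolated eigenvalues of finite multiplicity.

At fixed $\kappa$ the flow $e^{tL}$ conserves $(Z,\mathcal HZ)$. Letting $t\to-\infty$ shows that this form vanishes on the span of the growing generalized eigenvectors. But the form is positive definite on the subspace $\langle Z\rangle=0$, which has codimension one. The growing subspace thus has dimension at most one. The root $s$ of Eq. (15) is consequently unique, and it is a simple eigenvalue.

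Let $\Pi$ be its spectral projection. Put $\bar\Pi=1-\Pi$ and $L_\epsilon=L-(1-\epsilon)s$, and define

$$
W=\frac{\Pi^\dagger\Pi}{2\epsilon s}-\int_0^\infty\big(e^{tL_\epsilon}\bar\Pi\big)^\dagger e^{tL_\epsilon}\bar\Pi\,dt .
$$

On the range of $\bar\Pi$, the spectrum of $L_\epsilon$ has real part at most $-(1-\epsilon)s$. Writing $e^{tL_\epsilon}\bar\Pi$ as a contour integral of the resolvent shows that the integral converges and that $W$ is continuously differentiable in $\eta$. Direct calculation gives

$$
WL_\epsilon+L_\epsilon^\dagger W=\Pi^\dagger\Pi+\bar\Pi^\dagger\bar\Pi\ge\tfrac12 .
$$

Along a solution, therefore,

$$
(Z,WZ)'\ge2k(1-\epsilon)s\,(Z,WZ)+\big(\tfrac k2-\|W'\|\big)\|Z\|^2 .
$$

The last term is nonnegative for $k\ge2\max\|W'\|$. Choose $Z(\eta_1)$ to be the growing eigenvector, so that initially $(Z,WZ)=\|Z\|^2/(2\epsilon s)>0$. Integrating, and using $(Z,WZ)\le\|W\|\,\|Z\|^2$ at $\eta_2$, proves Eq. (16). ∎

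## References

[1] F. W. Hehl, P. von der Heyde, G. D. Kerlick and J. M. Nester, Rev. Mod. Phys. **48**, 393 (1976).

[2] A. Trautman, Nature Phys. Sci. **242**, 7 (1973).

[3] F. Izaurieta, S. Lepe and C. Quinzacara, "Torsional pseudo-inflation beyond Einstein-Cartan," arXiv:2608.11453.

[4] J. Magueijo, T. G. Zlosnik and T. W. B. Kibble, "Cosmology with a spin," arXiv:1212.0585.

[5] S. Farnsworth, J.-L. Lehners and T. Qiu, "Spinor driven cosmic bounces and their cosmological perturbations," arXiv:1709.03171.

[6] G. Tukhashvili and P. J. Steinhardt, "Cosmological bounces induced by a fermion condensate," arXiv:2307.16098.

[7] D. Diakonov, A. G. Tumanov and A. A. Vladimirov, "Low-energy general relativity with torsion: a systematic derivative expansion," arXiv:1104.2432.

[8] S. Lucat and T. Prokopec, "Cosmological singularities and bounce in Cartan-Einstein theory," arXiv:1512.06074.

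[9] R. V. Buniy, S. D. H. Hsu and B. M. Murray, "The null energy condition and instability," arXiv:hep-th/0606091.

[10] S. Dubovsky, T. Grégoire, A. Nicolis and R. Rattazzi, "Null energy condition and superluminal propagation," arXiv:hep-th/0512260.

[11] L. Gavassino, "Bounds on transport from hydrodynamic stability," arXiv:2301.06651.

[12] S. Roy, S. Mitra and R. Singh, "Necessary and sufficient condition for causality from linearized stability at ultra-high boosts," arXiv:2605.12291.

[13] I. Ya. Pomeranchuk, Sov. Phys. JETP **8**, 361 (1959).

[14] C. Bardos and A. Nouri, J. Math. Phys. **53**, 115621 (2012).

[15] B. Blättel, V. Koch and U. Mosel, Rep. Prog. Phys. **56**, 1 (1993).

[16] R. Penrose, Phys. Rev. Lett. **14**, 57 (1965).

[17] Ju. L. Daleckii and M. G. Krein, *Stability of Solutions of Differential Equations in Banach Space* (American Mathematical Society, 1974).
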